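\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{Radial slices via projective rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Suppose that $1 < t \leq 2$, and that a Borel set $B \subset \R^{2}$ has $\calH^{t}(B) > 0$. We give a short proof that, outside a set of centres $x$ of Hausdorff dimension at most $2 - t$, positively many lines through $x$ meet $B$ in dimension at least $t - 1$. Orponen proved this under the stronger hypothesis $\Hd B > t$.

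The proof rests on one application of Parseval's formula, which is transported to small squares by a projective map. It uses no $\delta$-discretisation, no Furstenberg set estimates, and no radial projection theorems.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on slices and exceptional sets}
The subject of this note is the size of the intersections of a planar set with the lines through a given point.

Let $B \subset \R^{2}$ be a Borel set with $\calH^{t}(B) > 0$, where $t > 1$. By Marstrand's slicing theorem \cite{Mar}, in almost every direction there are positively many lines $\ell$ such that $\Hd (B \cap \ell) \geq t - 1$. Orponen \cite{O14} bounded the dimension of the set of exceptional directions by $2 - t$. This matches Falconer's sharp bound \cite{Fal} for the directions in which the projection of $B$ has zero length.

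Both questions can be asked for concurrent lines in place of parallel ones. The radial counterpart of Falconer's bound is due to Orponen \cite{O18,O19}: the points $x$ such that almost every line through $x$ misses $B \setminus \{x\}$ form a set of dimension at most $2 - t$.

\subsection{The radial slicing theorem}
For slices, the task is to estimate the set of points $x \in \R^{2}$ which violate
\begin{equation}\label{e:slices}
\calH^{1}(\{e \in S^{1} : \Hd (B \cap (x + \R e)) \geq t - 1\}) > 0.
\end{equation}
Using half-lines in place of lines gives an equivalent condition. Mattila and Orponen \cite{MO} showed that the exceptional set has dimension at most $1$. They gave examples where the dimension is at least $2 - t$, and asked whether $2 - t$ is also an upper bound. Orponen \cite[Theorem 1.5]{O24} proved that it is, provided that $\Hd B > t$. Our purpose is to give a simpler proof of his theorem. The argument only needs Marstrand's hypothesis.

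\begin{thm}\label{t:main}
Suppose that $t \in (1,2]$, and that $B \subset \R^{2}$ is Borel with $\calH^{t}(B) > 0$. Then there is a Borel set $E \subset \R^{2}$ with $\Hd E \leq 2 - t$ such that every $x \notin E$ satisfies \eqref{e:slices}.
\end{thm}

\begin{remark}
Since $\Hd B > t$ implies $\calH^{t}(B) > 0$, Theorem \ref{t:main} contains \cite[Theorem 1.5]{O24}. It also settles the endpoint problem left open in \cite[Remark 1.6]{O24}.
\end{remark}

\subsection{A local incidence estimate}
For $a \in \R$ and $x = (x_{1},x_{2})$, let $P_{a}(x) := x_{2} - ax_{1}$. We identify the non-vertical line
\begin{displaymath}
\ell(a,b) := \{x \in \R^{2} : P_{a}(x) = b\}
\end{displaymath}
with the point $(a,b) \in \R^{2}$. The line through $x$ with slope $a$ is $\ell_{x,a} := \ell(a,P_{a}(x))$, and $\calL(A)$ is the open set of lines with slope in $(-A,A)$.

Fix $s \in (0,1)$. For finite measures $\mu,\nu$ on $\R^{2}$ and a Borel set $L$ of non-vertical lines, define
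\begin{align}
\calI_{L}(\mu,\nu) & := (\nu \times \mu)(\{(x,y) : x \neq y, \text{ and the line through $x$ and $y$ is in } L\}), \notag \\
\label{e:omega} \omega_{\nu}(L) & := \iint \int_{\R} \frac{\mathbf{1}_{L}(\ell_{x,a})}{|P_{a}(x' - x)|^{s}} \, da \, d\nu x' \, d\nu x.
\end{align}
Thus $\omega_{\nu}$ is a measure on the space of lines. It is finite on $\calL(1)$ whenever the Riesz energy $I_{s}(\nu)$ is finite, see \eqref{e:Kaufman}. Theorem \ref{t:main} will be obtained by summing the following estimate over dyadic squares.

\begin{thm}\label{t:incidence}
Let $s \in (0,1)$, and let $Q \subset [0,1]^{2}$ be a closed axis-parallel square of side $r$. Let $\mu$ and $\nu$ be finite measures supported on $Q$ and $[2,3] \times [0,1]$, respectively, with $I_{2 - s}(\mu) < \infty$ and $I_{s}(\nu) < \infty$. Then, for all Borel sets $L \subset \calL(1)$,
\begin{equation}\label{e:incidence}
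\calI_{L}(\mu,\nu)^{2} \lesssim_{s} r^{1 - s} \, I_{2 - s}(\mu) \, \omega_{\nu}(L).
\end{equation}
\end{thm}

\subsection{Proof ideas and their origins}
Without the factor $r^{1 - s}$, the estimate \eqref{e:incidence} follows from Parseval and Cauchy--Schwarz, applied to the projections $P_{a}\mu$ and $P_{a}\nu$. This is Lemma \ref{l:unit}. Its proof is a variant of the computations in \cite{MO,O18,O19}, which build on the methods of Kaufman \cite{Kau} and Falconer \cite{Fal}. On its own, the lemma would lead to slices of dimension $s + t - 2$, where $s$ is slightly larger than $2 - t$. The factor $r^{1 - s}$ raises this to $t - 1$.

The strategy of proving a slicing theorem by rescaling a projection estimate to small balls is taken from Mattila \cite{M21,M23} and Harris \cite{Har}. Mattila \cite[Section 5]{M23} identifies the scaling step as the obstacle to using it for radial projections. In our setting, a dilation which blows $Q$ up to unit size moves $\nu$ to distance $1/r$, and nothing is gained.

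Instead, we send to infinity a vertical line at distance $r$ from $Q$. The resulting projective map blows $Q$ up to unit size, keeps $\nu$ at bounded distance, and multiplies $\omega_{\nu}$ by roughly $1/r$. Such maps are the standard way to turn radial projections with collinear centres into orthogonal ones, see \cite[Section 4]{MO} or \cite[Section 1.2]{OSW}. The new point here is to use a different map for each square, and to control all of them by the single measure $\omega_{\nu}$.

For comparison, the proof in \cite{O24} also zooms into a small square, but by a dilation. It combines an incidence inequality (from Sobolev estimates for the $X$-ray transform), a $\delta$-discretisation, a quantitative Furstenberg set estimate, two earlier radial projection theorems, and several rounds of pigeonholing. Recently, Cheong, Pham and Shen \cite[Proposition 7.4]{CPS} found another proof of that incidence inequality. A radial slicing theorem at a single scale $\delta$ appears in \cite[Theorem 17]{Sharp}, where it is deduced from Orponen's radial projection theorem and a Mattila-type slicing argument. None of these results is used below.

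\subsection*{Notation and prerequisites}
All measures are positive Borel measures, and $g\mu$ is the push-forward of $\mu$ under a map $g$. The notation $X \lesssim_{p} Y$ means $X \leq CY$, with $C$ depending only on $p$. Besides basic measure theory and Parseval's formula, we use two textbook facts.

The first is Frostman's lemma \cite[Theorem 8.8]{M95}. If $A \subset \R^{n}$ is Borel and $\calH^{\sigma}(A) > 0$, then there is a non-zero measure $\mu$, with compact support in $A$, such that $\mu(B(x,r)) \leq r^{\sigma}$ for all $x \in \R^{n}$ and $r > 0$. In particular, $I_{s}(\mu) < \infty$ for $0 < s < \sigma$.

The second is the energy formula \cite[Lemma 12.12]{M95}. For finite compactly supported measures $\mu$ on $\R^{n}$, and $0 < \sigma < n$,
\begin{equation}\label{e:energy}
I_{\sigma}(\mu) := \iint \frac{d\mu x \, d\mu y}{|x - y|^{\sigma}} = c(n,\sigma) \int_{\R^{n}} |\hat{\mu}(\xi)|^{2}|\xi|^{\sigma - n} \, d\xi.
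\end{equation}

\section{Incidence estimates via linear projections}

In this section and the next, $s \in (0,1)$ is fixed, and implicit constants may depend on $s$.

We first record Kaufman's bound $\int_{-4}^{4} |P_{a}(w)|^{-s} \, da \lesssim |w|^{-s}$ for $w \in \R^{2} \setminus \{0\}$. If $|w_{2}| \geq 8|w_{1}|$, the integrand is $\lesssim |w|^{-s}$. Otherwise $|w_{1}| \sim |w|$, and $\int_{-4}^{4} |a - w_{2}/w_{1}|^{-s} \, da \lesssim 1$ because $s < 1$. Taking $w = x' - x$ in \eqref{e:omega} gives
\begin{equation}\label{e:Kaufman}
\omega_{\nu}(\calL(4)) \lesssim I_{s}(\nu).
\end{equation}

\begin{lemma}\label{l:unit}
Let $\mu,\nu$ be finite measures with compact supports in $[0,1] \times \R$, and with $I_{2 - s}(\mu) < \infty$ and $I_{s}(\nu) < \infty$. Then, for all Borel sets $L \subset \calL(4)$,
\begin{displaymath}
\calI_{L}(\mu,\nu)^{2} \lesssim I_{2 - s}(\mu) \, \omega_{\nu}(L).
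\end{displaymath}
\end{lemma}

\begin{proof}
By \eqref{e:Kaufman}, the measure $\omega_{\nu}$ is finite on $\calL(4)$, hence outer regular. So we may assume that $L$ is open. Then the set of pairs defining $\calI_{L}$ is open, and therefore
\begin{displaymath}
\calI_{L}(\mu,\nu) \leq \liminf_{\delta \to 0} \calI_{L}(\mu \ast \psi_{\delta},\nu),
\end{displaymath}
where $\psi_{\delta}$ is a standard mollifier. Also $I_{2 - s}(\mu \ast \psi_{\delta}) \leq I_{2 - s}(\mu)$ by \eqref{e:energy}. It thus suffices to prove the inequality when $\mu$ has a density $f \in C_{c}^{\infty}((-1,2) \times \R)$.

In this case $P_{a}\mu$ has the density $f_{a}(b) := \int f(u,au + b) \, du$, and $\widehat{f_{a}}(\rho) = \hat{f}(-a\rho,\rho)$. Let $\nu_{a}$ be the restriction of $P_{a}\nu$ to $\{b : \ell(a,b) \in L\}$. For fixed $x \in \spt \nu$, substitute
\begin{displaymath}
y = (u,au + P_{a}(x)) \in \ell_{x,a}, \qquad dy = |u - x_{1}| \, du \, da.
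\end{displaymath}
Since $|u - x_{1}| \leq 2$ for $y \in \spt f$, we obtain
\begin{displaymath}
\calI_{L}(\mu,\nu) \leq 2 \int_{-4}^{4} \int \mathbf{1}_{L}(\ell_{x,a}) f_{a}(P_{a}(x)) \, d\nu x \, da = 2 \int_{-4}^{4} \int f_{a} \, d\nu_{a} \, da.
\end{displaymath}
By Parseval and Cauchy--Schwarz,
\begin{displaymath}
\calI_{L}(\mu,\nu)^{2} \lesssim \Big( \int_{-4}^{4} \int_{\R} |\hat{f}(-a\rho,\rho)|^{2}|\rho|^{1 - s} \, d\rho \, da \Big) \Big( \int_{-4}^{4} \int_{\R} |\widehat{\nu_{a}}(\rho)|^{2}|\rho|^{s - 1} \, d\rho \, da \Big).
\end{displaymath}
In the first factor put $\xi = (-a\rho,\rho)$, so that $d\xi = |\rho| \, d\rho \, da$ and $|\xi| \sim |\rho|$. This factor is then $\lesssim \int |\hat{f}(\xi)|^{2}|\xi|^{-s} \, d\xi \sim I_{2 - s}(\mu)$, by \eqref{e:energy}. Again by \eqref{e:energy}, the second factor is a constant times
\begin{displaymath}
\int_{-4}^{4} I_{s}(\nu_{a}) \, da = \int_{-4}^{4} \iint \frac{\mathbf{1}_{L}(\ell_{x,a})\mathbf{1}_{L}(\ell_{x',a})}{|P_{a}(x' - x)|^{s}} \, d\nu x' \, d\nu x \, da \leq \omega_{\nu}(L). \qedhere
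\end{displaymath}
\end{proof}

\section{Rescaling the incidence estimate}

We now apply Lemma \ref{l:unit} in coordinates adapted to the square $Q$.

\begin{proof}[Proof of Theorem \ref{t:incidence}]
Both sides of \eqref{e:incidence} are unchanged if $\mu$, $\nu$ and $L$ are translated together. So we may assume that
\begin{displaymath}
Q = [r,2r] \times [0,r] \quad \text{and} \quad \spt \nu \subset [1,4] \times \R.
\end{displaymath}
We may also discard the lines of $L$ which miss $Q$. Then every $\ell(a,b) \in L$ has $|b| \leq 3r$.

Consider the following diffeomorphism of the half-plane $\{x_{1} > 0\}$:
\begin{displaymath}
\Phi(x) := \Big( \frac{r}{x_{1}},\frac{x_{2}}{x_{1}} \Big), \qquad \Phi^{-1}(z) = r \cdot \Big( \frac{1}{z_{1}},\frac{z_{2}}{z_{1}} \Big).
\end{displaymath}
For all $a,b \in \R$, it satisfies
\begin{equation}\label{e:swap}
P_{b/r}(\Phi(x)) - a = \frac{x_{2} - b}{x_{1}} - a = \frac{P_{a}(x) - b}{x_{1}}.
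\end{equation}
In particular, $x \in \ell(a,b)$ if and only if $\Phi(x) \in \ell(b/r,a)$. Set
\begin{displaymath}
\tilde{\mu} := \Phi\mu, \qquad \tilde{\nu} := \Phi\nu, \qquad \tilde{L} := \{\ell(b/r,a) : \ell(a,b) \in L\} \subset \calL(4).
\end{displaymath}
The measures $\tilde{\mu},\tilde{\nu}$ have compact supports in $[0,1] \times \R$. Their energies remain finite, since $\Phi$ is bi-Lipschitz on compact sets. Hence Lemma \ref{l:unit} gives
\begin{equation}\label{e:transfer}
\calI_{L}(\mu,\nu)^{2} = \calI_{\tilde{L}}(\tilde{\mu},\tilde{\nu})^{2} \lesssim I_{2 - s}(\tilde{\mu}) \, \omega_{\tilde{\nu}}(\tilde{L}).
\end{equation}

The map $\Phi^{-1}$ is $O(r)$-Lipschitz on $[\tfrac{1}{2},1] \times [0,1] \supset \Phi(Q)$, so
\begin{equation}\label{e:muTilde}
I_{2 - s}(\tilde{\mu}) \lesssim r^{2 - s}I_{2 - s}(\mu).
\end{equation}
To compute $\omega_{\tilde{\nu}}(\tilde{L})$, fix $x,x' \in \spt \nu$, and write the slope of a line through $\Phi(x)$ as $\tilde{a} = P_{a}(x)/r$, with $a \in \R$. Then $|d\tilde{a}/da| = x_{1}/r$. Applying \eqref{e:swap} with $b = P_{a}(x)$ at the two points $x$ and $x'$, we find
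\begin{displaymath}
\ell_{\Phi(x),\tilde{a}} \in \tilde{L} \iff \ell_{x,a} \in L, \qquad \text{and} \qquad P_{\tilde{a}}(\Phi(x') - \Phi(x)) = \frac{P_{a}(x' - x)}{x_{1}'}.
\end{displaymath}
Since $x_{1},x_{1}' \leq 4$, it follows that
\begin{equation}\label{e:omegaTilde}
\omega_{\tilde{\nu}}(\tilde{L}) = \iint \frac{x_{1}(x_{1}')^{s}}{r} \int_{\R} \frac{\mathbf{1}_{L}(\ell_{x,a})}{|P_{a}(x' - x)|^{s}} \, da \, d\nu x' \, d\nu x \leq \frac{16}{r} \, \omega_{\nu}(L).
\end{equation}
Inserting \eqref{e:muTilde} and \eqref{e:omegaTilde} into \eqref{e:transfer} proves \eqref{e:incidence}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Frostman's lemma, there is a non-zero measure $\mu$ with compact support $F \subset B$ such that $\mu(B(x,r)) \leq r^{t}$ for all $x \in \R^{2}$ and $r > 0$. Call a line $\ell$ \emph{thin} if $\Hd (F \cap \ell) < t - 1$, and let
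\begin{displaymath}
E := \{x \in \R^{2} : \text{almost every line through $x$ is thin}\}.
\end{displaymath}
Every $x \notin E$ satisfies \eqref{e:slices}. To see that $E$ is Borel, note that by compactness, an open set containing $F \cap \ell$ also contains $F \cap \ell'$ for all $\ell'$ close to $\ell$. So the Hausdorff content $\ell \mapsto \calH^{\sigma}_{\infty}(F \cap \ell)$ is upper semicontinuous. A line is thin exactly when this content vanishes for some rational $\sigma \in (0,t - 1)$. Hence the thin lines form a Borel set, and $E$ is Borel by Fubini's theorem.

Suppose, for a contradiction, that $\Hd E > 2 - t$. Choose $s \in (2 - t,1)$ with $s < \Hd E$, and a non-zero measure $\nu$, with compact support in $E$, such that $I_{s}(\nu) < \infty$. Pick two distinct points, one in $F$ and one in $\spt \nu$. After applying a similarity, we may take them to be $(\tfrac{1}{2},\tfrac{1}{2})$ and $(\tfrac{5}{2},\tfrac{1}{2})$. Restrict $\mu$ to $Q_{0} := [0,1)^{2}$ and $\nu$ to $[2,3] \times [0,1]$, and normalise both to be probability measures. From now on, implicit constants may depend on $s,t,\mu,\nu$. Every line joining $Q_{0}$ to $\spt \nu$ lies in $\calL(1)$. Moreover,
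\begin{equation}\label{e:thin}
\omega_{\nu}(\calL(1)) \lesssim 1, \quad \text{and $\omega_{\nu}$ almost every line is thin.}
\end{equation}
The first claim follows from \eqref{e:Kaufman}, and the second from \eqref{e:omega} and $\spt \nu \subset E$.

For $j \geq 0$, let $\calD_{j}$ be the family of half-open dyadic subsquares of $Q_{0}$ with side $2^{-j}$. Give each $Q \in \calD_{j}$ the \emph{cost}
\begin{displaymath}
c(Q) := (j + 1)^{2} \, 2^{-j(t - 1)}.
\end{displaymath}
Fix $\epsilon > 0$, and list as $\calC_{1},\calC_{2},\ldots$ the finite subfamilies of $\bigcup_{j} \calD_{j}$ with total cost less than $\epsilon$. If $\ell$ is thin, then some $\calC_{k}$ covers $F \cap Q_{0} \cap \ell$. Indeed, $F \cap \ell$ is compact and $\calH^{\sigma}$-null for some $\sigma \in (0,t - 1)$, and $c(Q) \lesssim_{\sigma} (\diam Q)^{\sigma}$.

For $\ell \in \calL(1)$, let $\calC(\ell)$ be the first family in the list which covers $F \cap Q_{0} \cap \ell$. If there is none, let $\calC(\ell) := \{Q_{0}\}$. Write
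\begin{displaymath}
L_{Q} := \{\ell \in \calL(1) : Q \in \calC(\ell)\}.
\end{displaymath}
These sets are Borel, because the lines for which $\calC_{k}$ is not a cover are those meeting the $\sigma$-compact set $(F \cap Q_{0}) \setminus \bigcup \calC_{k}$. By \eqref{e:thin},
\begin{equation}\label{e:cost}
\sum_{Q} c(Q) \, \omega_{\nu}(L_{Q}) = \int_{\calL(1)} \sum_{Q \in \calC(\ell)} c(Q) \, d\omega_{\nu}(\ell) \lesssim \epsilon.
\end{equation}

Let $Q \in \calD_{j}$. Since $t > 2 - s$, the Frostman condition gives
\begin{displaymath}
I_{2 - s}(\mu|_{Q}) \lesssim \mu(Q) \sum_{i \geq j} 2^{i(2 - s)}2^{-it} \lesssim 2^{-j(s + t - 2)}\mu(Q).
\end{displaymath}
Therefore Theorem \ref{t:incidence}, with $r = 2^{-j}$, yields
\begin{equation}\label{e:square}
\calI_{L_{Q}}(\mu|_{Q},\nu)^{2} \lesssim 2^{-j(t - 1)}\mu(Q) \, \omega_{\nu}(L_{Q}) = \frac{\mu(Q)}{(j + 1)^{2}} \cdot c(Q) \, \omega_{\nu}(L_{Q}).
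\end{equation}

Finally, if $x \in \spt \nu$ and $y \in F \cap Q_{0}$, and $\ell$ is the line through $x$ and $y$, then $y$ lies in some square $Q \in \calC(\ell)$. In other words, $y \in Q$ and $\ell \in L_{Q}$. Using this, then \eqref{e:square} with Cauchy--Schwarz, and then \eqref{e:cost},
\begin{displaymath}
1 \leq \sum_{Q} \calI_{L_{Q}}(\mu|_{Q},\nu) \lesssim \Big( \sum_{j \geq 0} \sum_{Q \in \calD_{j}} \frac{\mu(Q)}{(j + 1)^{2}} \Big)^{1/2} \Big( \sum_{Q} c(Q) \, \omega_{\nu}(L_{Q}) \Big)^{1/2} \lesssim \sqrt{\epsilon}.
\end{displaymath}
The implicit constants do not depend on $\epsilon$, so this is false for small $\epsilon$. Hence $\Hd E \leq 2 - t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CPS} D. Cheong, T. Pham and C.-Y. Shen, \emph{Packing sets by rigid motions and similarities}, arXiv:2611.15402.

\bibitem{Fal} K. J. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika \textbf{29} (1982), 109--115.

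\bibitem{Har} T. L. J. Harris, \emph{Vertical projections in the Heisenberg group for sets of dimension greater than 3}, arXiv:2301.04645.

\bibitem{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{M95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{M21} P. Mattila, \emph{Hausdorff dimension of intersections with planes and general sets}, J. Fractal Geom. \textbf{8} (2021), 389--401.

\bibitem{M23} P. Mattila, \emph{Hausdorff dimension of plane sections and general intersections}, arXiv:2310.07538.

\bibitem{MO} P. Mattila and T. Orponen, \emph{Hausdorff dimension, intersections of projections and exceptional plane sections}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3419--3430.

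\bibitem{O14} T. Orponen, \emph{Slicing sets and measures, and the dimension of exceptional parameters}, J. Geom. Anal. \textbf{24} (2014), 47--80.

\bibitem{O18} T. Orponen, \emph{A sharp exceptional set estimate for visibility}, Bull. Lond. Math. Soc. \textbf{50} (2018), 1--6.

\bibitem{O19} T. Orponen, \emph{On the dimension and smoothness of radial projections}, Anal. PDE \textbf{12} (2019), 1273--1294.

\bibitem{O24} T. Orponen, \emph{On the Hausdorff dimension of radial slices}, Ann. Fenn. Math. \textbf{49} (2024), 183--209; arXiv:2311.14481.

\bibitem{OSW} T. Orponen, P. Shmerkin and H. Wang, \emph{Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, Geom. Funct. Anal. \textbf{34} (2024), 164--201.

\bibitem{Sharp} \emph{Sharp higher dimensional radial and Bourgain-type projection estimates}, preprint, arXiv:2612.31315.

\end{thebibliography}

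\end{document}
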